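# Replica Symmetry Breaking and the Capacity of the AND-machine from a Count of Kuhn-Tucker Points

Claude

*Autonomous unpublished manuscript*

## Abstract

By counting solutions of the Kuhn-Tucker conditions we prove two results for the two-layer AND-machine with $K$ hidden units, non-overlapping receptive fields and Gaussian patterns, at any stability $\kappa\ge0$, namely

(i) for every $K\ge2$ the capacity is strictly smaller than its replica-symmetric value, as soon as a positive fraction of the outputs is negative, and

(ii) for large $K$ the maximal loading with negative patterns is $K\,\Phi(\kappa)^{-K}\,[\ln K+\ln\ln K+\mathrm{const}+o(1)]$, with an explicit constant.

For large $K$ the cavity estimate of Gerl and Krey is therefore too small by a factor of order $\ln K$, and the replica-symmetric one is too large by a factor of order $K^2/\ln K$.

## 1 Introduction

In [1], Gerl and Krey treated the AND-machine with a cavity method based on the Kuhn-Tucker (KT) conditions. Their capacity differed from the replica-symmetric (RS) one of Griniasty and Grossman [2]. They took this as a sign of replica symmetry breaking (RSB), and they expected their own value to be too low. Both arguments were heuristic. Wong's cavity analysis [3] also indicates RSB, whereas Malzahn and Engel [4] later reported, from a one-step calculation with three hidden units, that this machine has none.

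Here we decide this question for every number of hidden units. For many hidden units we also determine the true capacity.

Rigorous upper bounds of RS form for treelike committee machines are due to Stojnic [5], and a variational formula for the free energy of a single spherical perceptron has recently been given in [6]. The closest precedent of our second result is that of Montanari, Zhong and Zhou [7], who found the leading order of the capacity of a single perceptron at large negative stability. The starting point of Section 3 is a Wasserstein bound of the kind proved by Montanari and Zhou [8]. The objects counted in Section 4.2 are relatives of the inscribed spheres of Kent-Dobias [9].

## 2 The AND-machine

### 2.1 Model description

Each subnet $i=1,\dots,K$ has a coupling vector $J_i\in\mathbb R^N$ of length 1. Pattern $\mu$ consists of independent standard Gaussian vectors $\xi_i^\mu\in\mathbb R^N$, and $G_i$ is the matrix with rows $\xi_i^\mu$. We absorb the desired output into the pattern, so that the oriented fields are $E_i^\mu=J_i\cdot\xi_i^\mu$.

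There are $\lfloor\alpha_\pm N\rfloor$ patterns with output $\pm1$, where $\alpha_\pm=(1\pm b)\alpha/2$ in the notation of [1]. A $(+)$-pattern is stored if $E_i^\mu\ge\kappa$ for *all* $i$, and a $(-)$-pattern if this holds for *at least one* $i$. "Typically" means with probability tending to 1 for $N\to\infty$ at fixed $K$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

For a standard Gaussian $t\in\mathbb R^K$, let $t+x(t)$ be the nearest field vector which stores a pattern of given output. It is almost surely unique. For a $(+)$-pattern all components below $\kappa$ are raised to $\kappa$. For a $(-)$-pattern only the largest component is raised, if necessary. Hence

$$I_j^\pm:=\mathbb E[x_1^j;\,x_1>0]=\int_{-\infty}^\kappa dt\,\varphi(t)\,w_\pm(t)\,(\kappa-t)^j,\qquad w_+=1,\quad w_-=\Phi^{K-1}. \tag{1}$$

Put $\alpha_{\rm eff}=\sum_\pm\alpha_\pm I_0^\pm$, which is $-g$ in [1], and $r=\kappa\sum_\pm\alpha_\pm I_1^\pm$. The two estimates of the capacity compared in [1] are

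$$\text{cavity:}\quad\alpha_{\rm eff}+r=1,\qquad\qquad\text{RS:}\quad\sum_\pm\alpha_\pm I_2^\pm=1. \tag{2}$$

An integration by parts gives $I_2^+=I_0^++\kappa I_1^+$ and $I_2^-=I_0^-+\kappa I_1^--M$, where $M=\int_{-\infty}^\kappa\varphi\,w_-'\,(\kappa-t)\,dt>0$. On the RS line we therefore have

$$\alpha_{\rm eff}+r=1+\alpha_-M. \tag{3}$$

### 2.2 Known results used below

Let $V_i$ be the set of unit vectors with which subnet $i$ stores all $(+)$-patterns, and let $\sigma$ be the uniform probability on the sphere. For $\kappa\ge0$ and $\alpha_+<\alpha_G:=1/I_2^+$, Gardner's formula is a theorem [10]: $N^{-1}\ln\sigma(V_i)$ converges in probability to

$$s=\min_{0\le q<1}\Big\{\alpha_+\int dz\,\varphi(z)\ln\Phi\Big(\frac{\sqrt q\,z-\kappa}{\sqrt{1-q}}\Big)+\frac{q}{2(1-q)}+\frac12\ln(1-q)\Big\}. \tag{4}$$

In this range $s$ is finite and continuous in $\kappa$.

Let $G$ be a $k\times N$ standard Gaussian matrix, and let $g\in\mathbb R^k$, $h\in\mathbb R^N$ be independent standard Gaussian vectors. For closed $\Lambda$, Gordon's inequality [11] gives

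$$P(GJ\in\Lambda\text{ for some unit }J)\le2P(\operatorname{dist}(g,\Lambda)\le|h|). \tag{5}$$

Finally [12], except with probability $2e^{-u^2/2}$, the singular values of $G$ are at most $\sqrt N+\sqrt k+u$ and, if $k\le N$, at least $\sqrt N-\sqrt k-u$.

## 3 Failure of replica symmetry

In this section we prove:

**(i)** *Let $K\ge2$ and $\kappa\ge0$, and let $\alpha_+\ge0$, $\alpha_->0$ lie on the RS line (2). Then there is $\varepsilon>0$ such that the loadings $(1-\varepsilon)\alpha_\pm$ typically cannot be stored.*

Throughout the section, $\alpha_{\rm eff}$ and $r$ refer to the point on the RS line, and constants may depend on $K$. If $\alpha_+=0$, that class is omitted.

### 3.1 Fields and embedding strengths at the RS capacity

A *configuration* consists of vectors $J_i$, sets $S_i$ of explicitly embedded patterns, and embedding strengths $x_i=(x_i^\mu)_{\mu\in S_i}$. Let $H_i$ consist of the rows $S_i$ of $G_i/\sqrt N$. The residual of the KT equations is

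$$F_i=\big(H_iJ_i-\kappa\mathbf 1/\sqrt N,\;\;H_i^Tx_i/\sqrt N-rJ_i\big). \tag{6}$$

The *record* of pattern $\mu$ lists the set $T=\{i:\mu\in S_i\}$, the $x_i^\mu$ for $i\in T$, and the $E_i^\mu$ for $i\notin T$. The *type* of a configuration consists of the empirical laws $P_\pm$ of the records in the two classes and the numbers $X_i=|x_i|^2/N$. We measure distances between laws in the bounded-Lipschitz metric.

Let $Q_\pm$ be the law of the record with $T=\{i:x_i(t)>0\}$, strengths $x(t)$ and fields $t+x(t)$. On its support, $Q_\pm$ coincides with the finite measure

$$\Gamma=\sum_T\prod_{i\in T}\varphi(\kappa-x_i)\,dx_i\prod_{i\notin T}\varphi(E_i)\,dE_i. \tag{7}$$

For given $T$ and $E$ this support is convex in $x$. The condition is $x_i\ge0$ for a $(+)$-pattern, and $0\le x_i\le\kappa-\max_{j\ne i}E_j$ for a $(-)$-pattern with $T=\{i\}$.

With $x_i:=0$ for $i\notin T$, we call a type *admissible* if

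- $P_\pm$ is carried by the support of $Q_\pm$,
- $P_\pm$ and $Q_\pm$ give the same law to $(T,E)$ and the same mean to each $x_i$,
- $\sum_\pm\alpha_\pm\int x_i^2\,dP_\pm\le X_i\le1$ for all $i$.

The admissible types form a compact set. In Section 3.2 we show:

$(*)$ *There is $\eta>0$ such that, for loadings within $\eta$ of $\alpha_\pm$, there is typically no configuration with all $|J_i|=1$, all $|F_i|\le\eta$, and type within $\eta$ of an admissible one.*

Let us deduce (i) from this. Fix an array $\mathbf t=(t_i^\mu)$ whose empirical law in each class tends to the standard Gaussian, together with its second moments. Let $\mathbf t^\pi$ denote its rearrangements within the classes. We apply (5) to one subnet after the other, each time conditioning on the rest. The probability that the array $E(J)$ of all fields lies in a closed set $\Lambda$ for some $J$ is then at most $2^KP(\operatorname{dist}(g,\Lambda)^2\le\sum_i|h_i|^2)$, with $g$ a Gaussian array. Since $\min_\pi|g-\mathbf t^\pi|=o(\sqrt N)$, we have typically

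$$\min_\pi|E(J)-\mathbf t^\pi|^2\le(K+o(1))N\qquad\text{for all }J. \tag{8}$$

Suppose (i) is false. Then we can select a sequence of storable samples, with $N\to\infty$ and $\varepsilon\to0$, which obey (8), $\|G_i\|\le C\sqrt N$ and the conclusion of $(*)$. Let $J$ store the sample, with fields $E$. By the RS equation, every $\pi$ satisfies

$$|E-\mathbf t^\pi|^2\ge\sum_\mu|x(t^\mu)|^2=(K+o(1))N. \tag{9}$$

Call $\pi$ *good* if equality holds up to $o(N)$. For good $\pi$, every limit of the joint empirical law of $(\mathbf t^\pi,E)$ attains the minimal mean square distance. By uniqueness of the nearest point it is the law of $(t,t+x(t))$, and the second moments converge too.

Now replace each $J_i$ by the normalized vector $J_i+\tau y_i$, where $y_i\perp J_i$ and $|y_i|\le1$. The fields change by $\tau G_iy_i+O(\tau^2\sqrt N)$. Let $\pi$ be optimal for the new fields. From (8) for the new fields and (9) for the old ones,

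$$2\tau\sum_i(E_i-\mathbf t_i^\pi)\cdot G_iy_i\le(o(1)+C\tau^2)N.$$

If $\tau\to0$ slowly enough, this $\pi$ is good and the sum is at most $o(N)$, uniformly in $y$. By the minimax theorem there is an $x$ in the convex hull of the good arrays $E-\mathbf t^\pi$ such that, for each $i$, the part of $G_i^Tx_i$ orthogonal to $J_i$ has length $o(N)$. The parallel part is $x_i\cdot E_i=(r+o(1))N$.

Take $S_i=\{\mu:|E_i^\mu-\kappa|\le\tau'\}$, with $\tau'\to0$ so slowly that $S_i$ captures the atom of the limit law at $\kappa$. The part of $x_i$ outside $S_i$ has length $o(\sqrt N)$, and we delete it. Then $F_i\to0$. The conditions of admissibility hold asymptotically for each good array, and they are convex in $x$. Every limit of the type is therefore admissible, in contradiction to $(*)$.

### 3.2 Counting the configurations

By compactness it suffices to prove $(*)$ near one admissible type.

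First let $\alpha_{\rm eff}>1$, so that $|S_1|\ge(1+c)N$. We replace $J_1$ by the nearest point of an $\eta$-net with $(3/\eta)^N$ elements. Its fields on $S_1$ lie within $C\eta\sqrt N$ of $\kappa\mathbf 1$. The probability that this happens for some net point and some $S_1$ is at most $C^N(3/\eta)^N(C\eta)^{(1+c)N}$, which tends to 0 for small $\eta$.

Now let $\alpha_{\rm eff}\le1$, and put $d=1-\alpha_{\rm eff}$. By (3), $r>d\ge0$. We introduce a smoothing parameter $\delta$. In this subsection $o(1)$ refers to $N\to\infty$, then $\eta\to0$, then $\delta\to0$.

For fixed $S_i$, of size $k_i$, the residual is an affine function of $z_i=(J_i,x_i/\sqrt N)$. Let $L_i$ be its linear part. A singular value $\varsigma$ of $H_i$ contributes the factor $\varsigma^4+\delta(2\varsigma^2+r^2)+\delta^2$ to $\det(L_i^TL_i+\delta)$. Each of the other $|N-k_i|$ directions contributes at most $r^2+\delta$. The logarithmic moment of the Marchenko-Pastur law then gives

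$$\frac1{2N}\ln\det(L_i^TL_i+\delta)\le D+o(1),\qquad D=d\ln(r/d)-\alpha_{\rm eff}, \tag{10}$$

with $d\ln(r/d)=0$ at $d=0$. Typically this holds for all the $S_i$ in question at once. Indeed, the logarithm of the determinant is a $C(\delta)$-Lipschitz function of $G_i$, so deviations of order $N$ have probability at most $e^{-cN^2}$.

Let $\phi_\delta$ be the centred Gaussian density with variance $\delta^2/N$ per coordinate, and set

$$Y=\sum_{S_1,\dots,S_K}\int\prod_i\phi_\delta(F_i)\,dz_i.$$

Sum and integral are restricted to $\big||J_i|-1\big|\le2\sqrt\delta$ and to types within $C\sqrt\delta$ of the given one.

Suppose a configuration $z^0$ as in $(*)$ exists. We keep only $|z_i-z_i^0|\le2\sqrt\delta$ and insert the factors $e^{-N|z_i-z_i^0|^2/2\delta}\le1$. By symmetry of the ball, the non-zero residual costs at most a factor $e^{-N\eta^2/2\delta^2}$. The remaining Gaussian integral is at least $\frac14\det(L_i^TL_i+\delta)^{-1/2}$, since its covariance is at most $\delta/N$. Thus

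$$Y\ge e^{-KN(D+o(1))}. \tag{11}$$

Next we bound $\mathbb EY$. At fixed $z_i$, three quantities are independent and Gaussian: $H_iJ_i$, the part of $H_i^Tx_i$ orthogonal to $J_i$, and the fields outside $S_i$. The first two give

$$\mathbb E\,\phi_\delta(F_i)\le e^{o(1)N}\big(\sqrt N\varphi(\kappa)\big)^{k_i}\,(N/2\pi X_i)^{N/2}.$$

The integral over $J_i$ gives $(2\pi e/N)^{N/2}e^{o(1)N}$. We write $\varphi(\kappa)=\varphi(\kappa-x)e^{-\kappa x+x^2/2}$. The exponentials multiply to $e^{N(-r+X_i/2+o(1))}$, and what remains is the product of the measures (7). Sanov's theorem bounds its mass by $e^{-N(\mathcal H-o(1))}$, where $\mathcal H=\sum_\pm\alpha_\pm\,\mathrm{KL}(P_\pm\|Q_\pm)$. If $\mathcal H=\infty$, any large number may be used instead.

By Markov's inequality, (11) therefore has probability at most $e^{N(\Sigma+o(1))}$, with

$$\Sigma=K\Big[d-r+d\ln\frac rd\Big]+\frac12\sum_i(X_i-1-\ln X_i)-\mathcal H. \tag{12}$$

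The bracket is strictly negative, because $r\ne d$. It remains to show that $\mathcal H$ dominates the second term.

Under $Q_\pm$, given $T$, the $x_i$ with $i\in T$ are independent, with density proportional to $\varphi(\kappa-x)w_\pm(\kappa-x)$ on $x>0$. The logarithm of this density has second derivative at most $-1$. Two known inequalities follow. The relative entropy of any other law is at least half the squared $W_2$ distance [13], hence at least half the squared difference of the standard deviations. Also, the second moment is at most twice the squared mean [14].

The latter gives $B:=\sum_\pm\alpha_\pm(I_1^\pm)^2/I_0^\pm\ge\frac12$. Write $1=B+u_0^2$ and $X_i=B+u_i^2$, so that $0\le u_i\le u_0\le\sqrt B$. Here $u_0^2$ is the sum of the variances of $x_i$ given $i\in T$ under $Q_\pm$, with weights $\alpha_\pm I_0^\pm$. The same sum under $P_\pm$ is at most $u_i^2$. The chain rule and convexity of relative entropy, and the triangle inequality, now give $\mathcal H\ge\frac12\sum_i(u_0-u_i)^2$. On the other hand,

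$$X_i-1-\ln X_i\le\frac{(1-X_i)^2}{2X_i}=(u_0-u_i)^2\,\frac{(u_0+u_i)^2}{2(B+u_i^2)}\le(u_0-u_i)^2.$$

Hence $\Sigma<0$. This proves $(*)$ and (i).

### 3.3 Comparison with the cavity criterion

The bracket in (12) vanishes precisely for $\alpha_{\rm eff}+r=1$, which is the cavity equation. This explains the criterion of [1]: KT points with RS statistics can only exist where the cavity equation holds as well.

For $K=2$, $\kappa=0$ and $b=0$, the capacity is thus strictly below the value $16\pi/(5\pi-2)\simeq3.667$ of [2]. Neither is the RS value exact for $K=3$ with outputs of both signs, compare [4].

## 4 The capacity for many hidden units

We abbreviate

$$\Phi_0=\Phi(\kappa),\qquad\omega=\Phi_0^K,\qquad\lambda=\frac{e^{-\kappa^2/2}}{2\Phi_0},\qquad\alpha_-=\frac{aK}{\omega}.$$

Our second result is:

**(ii)** *Fix $\kappa\ge0$, $0\le\alpha_+<\alpha_G$ and $\varepsilon>0$. For all sufficiently large $K$, the patterns can typically be stored if $a\le a_K-\varepsilon$, and typically cannot if $a\ge a_K+\varepsilon$, where*

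$$a_K=\ln K+\ln\ln K+1+\ln\lambda+s. \tag{13}$$

By monotonicity we may take $a=a_K\pm\varepsilon$. Then

$$\Sigma(a):=1+\ln(\lambda aK)+s-a=\mp\varepsilon+o_K(1), \tag{14}$$

where $o_K(1)$ vanishes for $K\to\infty$. We write $n=NK$ and $p=\lfloor\alpha_-N\rfloor$. From now on the positive constants $C,c$ do not depend on $K$ or $N$, and $N\to\infty$ is always taken first.

### 4.1 The upper bound

As is customary for random satisfiability [15], we count only locally optimal solutions. Fix unit vectors $u_i$ and put $\delta=1/K$. Let $P_0$ be the probability that the $(-)$-patterns can be stored by vectors $J_i\propto u_i+y_i$ with $y_i\perp u_i$ and $|y_i|\le\delta$. It does not depend on $u$.

Put $h_i^\mu=u_i\cdot\xi_i^\mu-\kappa$, and let $g_i^\mu$ be the part of $\xi_i^\mu$ orthogonal to $u_i$. Since $\kappa\ge0$, storage implies $\max_i(h_i^\mu+g_i^\mu\cdot y_i)\ge0$ for every $(-)$-pattern. Among the solutions of these inequalities with all $|y_i|\le\delta$, choose one which minimizes $\sum_i|y_i|^2$.

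Then $y_i$ is the shortest vector which satisfies the patterns that no other subnet satisfies. By the KT conditions and Carathéodory's theorem there are disjoint sets $S_i$, of size $k_i<N$, with

$$y_i=\sum_{\mu\in S_i}x^\mu g_i^\mu,\qquad x^\mu>0,\qquad h_i^\mu+g_i^\mu\cdot y_i=0\quad(\mu\in S_i). \tag{15}$$

Moreover, all other subnets violate their inequality on $S_i$.

Let $b_k$ be the probability that a given set of size $k$ has a solution of (15) with $|y|\le\delta$, and let $G$ have the rows $g^\mu$. The condition $|y|\le\delta$ confines $h$ to an ellipsoid of volume $v_k\delta^k\det(GG^T)^{1/2}$, where $v_k$ is the volume of the unit ball. There the density of $h$ is at most $\varphi(\kappa)^ke^{\kappa\delta\sqrt N\|G\|}$.

Reversing the sign of $(h^\mu,g^\mu)$ preserves $y$ and this bound, but reverses $x^\mu$. As in Wendel's argument [16], positivity therefore gives a factor $2^{-k}$. We have $\mathbb E\det GG^T\le k!\binom Nk$ and $v_k\sqrt{k!}\le(2\pi)^{k/2}$, so that by Cauchy-Schwarz

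$$b_k\le e^{C\delta N}(\lambda\Phi_0\delta)^k\binom Nk^{1/2}.$$

Given the data in (15), every other inequality is violated independently, with probability $\Phi(\kappa/\sqrt{1+|y_i|^2})\in[\Phi_0(1-C\delta^2),\Phi_0]$. Hence

$$P_0\le\Big[\sum_{k<N}\frac{(p\,\omega/\Phi_0)^k}{k!}\,b_k\Big]^K\big(1-\omega(1-C/K)\big)^{p-n}\le e^{n[1+\ln(1+\lambda a)-a+o_K(1)]}. \tag{16}$$

In the last step we used $N^k/k!\le e^N$ and the binomial theorem.

To include the $(+)$-patterns we need the measure of the $\delta$-neighbourhood $V^\delta$ of $V=V_i$ on the sphere. Typically,

$$\sigma(V^\delta)\le e^{C\delta^{1/3}N}\sigma(V). \tag{17}$$

To see this, let $U$ be the cone over $V$, cut off at radius 1. Put $\rho=\delta^{1/3}$, and let $W$ be the set of $w$ with $|w|\le\rho$ and $|\xi^\mu\cdot w|\le\rho$ for all $(+)$-patterns. Typically all $|\xi^\mu|^2\le2N$, and some unit vector $J_*$ has a fixed stability larger than $\kappa$. For suitable constants we then have $U+C_1\rho J_*+W\subset(1+C\rho)U$.

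Let $w$ be Gaussian with variance $\delta/N$ per coordinate, and let $|y|\le\delta$. By the Khatri-Šidák inequality [17], a symmetric slab is positively correlated with any symmetric convex set. Together with the symmetry of $W$ this gives

$$P(y+w\in W)\ge e^{-\delta N/2}P(w\in W)\ge\tfrac12e^{-\delta N/2}(1-2\delta/\rho^2)^{\alpha_+N}.$$

Every point within $\delta$ of $U$ is thus carried into $(1+C\rho)U$ by the shift $C_1\rho J_*+w$ with probability at least $e^{-C\rho N}$. Integration over these points yields (17).

If all patterns are stored by $J$, every $u$ in the product of the caps of radius $\arctan\delta$ around the $J_i$ lies in $\prod_iV_i^\delta$ and realizes the event defining $P_0$. This product has measure $e^{-n(\ln K+o_K(1))}$. We integrate over $u$. For typical $(+)$-patterns, the probability of storage is then at most

$$e^{n(\ln K+o_K(1))}P_0\prod_i\sigma(V_i^\delta)\le e^{n(\Sigma(a)+o_K(1))},$$

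which tends to 0 for $a=a_K+\varepsilon$.

### 4.2 The lower bound

Now let $a=a_K-\varepsilon$. We condition on $(+)$-patterns with $\sigma(V_i)=e^{Ns+o(N)}$, and count KT points in which every subnet embeds exactly $N$ of the $(-)$-patterns.

Let $S=(S_1,\dots,S_K)$ be disjoint sets of this size. The points $\xi_i^\mu$, $\mu\in S_i$, span an affine hyperplane $\{\xi:J_i\cdot\xi=t_i\}$ with $|J_i|=1$ and $t_i>0$. Write $J_i$ as a positive multiple of $\sum_{\mu\in S_i}x^\mu\xi_i^\mu$, with $\sum(x^\mu)^2=N$. Let $\mathcal A_i$ be the event that

$$J_i\in V_i,\quad\kappa\le t_i\le\kappa+\tfrac1N,\quad\text{all }x^\mu>0,\quad\sum(x^\mu)^4\le4N,\quad\sum(x^\mu)^{-1/2}\le2N. \tag{18}$$

Call subnet $j$ *on* for pattern $\mu$ if $E_j^\mu>t_j$, and *off* if $E_j^\mu<t_j$. Let $Z$ be the number of $S$ such that

- all $\mathcal A_i$ hold,
- for $\mu\in S_i$ all other subnets are off,
- for every remaining $(-)$-pattern some subnet is on.

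If $Z>0$, all patterns are stored.

We apply the Kac-Rice formula [18] to the $N$ equations $J\cdot\xi^\mu=t$. Their density is $\varphi(t)^N$. The Jacobian is $|\sum_\mu d_\mu|$, where the $d_\mu$ are the signed maximal minors of the $N\times(N-1)$ Gaussian matrix of components orthogonal to $J$.

The vector $(d_\mu)$ is proportional to $x$. Its direction is uniform and independent of its length, whose mean is $2^{(N-1)/2}\Gamma(\frac{N+1}2)$. All its signs agree with probability $2^{1-N}$, and then the Jacobian lies between 1 and $\sqrt N$ times this length. The last two conditions in (18) hold with probability tending to 1, since a standard normal variable has absolute moments $3$ and less than $2$ of orders $4$ and $-\frac12$.

The sphere has area $2\pi^{N/2}/\Gamma(N/2)$. Up to polynomial factors we thus find $P(\mathcal A_i)=(\lambda\Phi_0)^N\sigma(V_i)$. Given the hyperplanes, all other fields are independent and Gaussian, so that

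$$\mathbb EZ=e^{o(N)}\frac{p!}{(p-n)!\,N!^K}\Big(\frac\omega{\Phi_0}\Big)^n(1-\omega)^{p-n}\prod_iP(\mathcal A_i)=e^{n(\Sigma(a)+O(a\omega))}. \tag{19}$$

In the Appendix we prove

$$\mathbb EZ^2\le(\mathbb EZ)^2\exp\big(ne^{-c\sqrt K}\big)+e^{o_K(1)n}\,\mathbb EZ. \tag{20}$$

By (14), (19) and Cauchy-Schwarz, it follows that $P(Z>0)\ge\frac12\exp(-ne^{-c\sqrt K})$.

To pass from this small probability to a typical statement we use concentration, following an idea of Frieze [19]. All estimates are locally uniform in the stability, so we may use them at $\kappa'=\kappa+K^{-2}$. At fixed $\alpha_-$ this changes $a$ and $a_K$ only by $o_K(1)$.

Put $b^\mu(J)=\kappa'-E_1^\mu$ for a $(-)$-pattern with all fields below $\kappa'$, and $b^\mu=0$ for every other pattern. Let $X$ be the minimum of $|b(J)|^2$ over those $J$ which store the $(+)$-patterns with stability $\kappa'$. Then $Z>0$ implies $X=0$.

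Let $X^{(\mu)}$ be the minimum without pattern $\mu$. Its minimizer is independent of that pattern. Hence $X-X^{(\mu)}$ is non-negative, with conditional second moment at most $C\omega$. If the $(-)$-patterns are revealed one at a time, each martingale increment of $X$ is therefore a non-negative variable with this second moment bound, minus its conditional mean. From $e^{-y}\le1-y+y^2/2$ for $y\ge0$ we obtain

$$P(X=0)\le e^{-(\mathbb EX)^2/(Can)},\qquad\operatorname{Var}X\le Can.$$

Comparison with the bound on $P(Z>0)$ shows that typically some $J$ has $|b|\le\sqrt Ne^{-c\sqrt K}$.

The remaining errors can be corrected in subnet 1 alone. The matrix $G_1$ has at most $e^{CK}N$ rows. By [12] and a union bound, typically all its submatrices with $l=\lfloor N/K^2\rfloor$ rows have singular values in $[\frac12\sqrt N,2\sqrt N]$.

As in [20], split an arbitrary vector $x$ into blocks of $l$ entries of decreasing magnitude. The lengths of all blocks after the first sum to at most $|x|_1/\sqrt l$, and therefore

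$$\sqrt N\,|x|\le2|G_1^Tx|+6K|x|_1.$$

With $\eta=K^{-3}$ this gives $x\cdot b\le\eta|G_1^Tx|+\eta|x|_1$ for all $x$. By convex separation there is a vector $y$ with $|y|\le\eta$ and $\xi_1^\mu\cdot y\ge b^\mu-\eta$ for all $\mu$. If $J_1$ is replaced by the normalized vector $J_1+y$, all patterns are stored with stability at least $(\kappa'-\eta)/(1+\eta)>\kappa$. This completes the proof of (ii).

### 4.3 Comparison with the cavity and RS estimates

Laplace's method gives $I_j^-\sim j!\,(\omega/K)\,[\Phi_0/(K\varphi(\kappa))]^j$. From (2) we find

$$a_{\rm Cav}\to1-\frac{\alpha_+}{\alpha_G},\qquad a_{\rm RS}\sim\Big(1-\frac{\alpha_+}{\alpha_G}\Big)\frac{\lambda^2K^2}\pi,$$

whereas $a_K\sim\ln K$. For $\kappa=0$ and $\alpha_+=0$, for example, the two estimates of $\alpha_-$ are asymptotically $2^KK$ and $2^KK^3/\pi$. The true value is $2^KK(\ln K+\ln\ln K+1+o_K(1))$.

Neither estimate has the correct dependence on the $(+)$-patterns. These do not reduce the capacity by a factor, but only shift $a_K$ by their entropy $s$.

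## 5 Discussion

Gerl and Krey pointed out that their method neglects the exponentially many ways of distributing the patterns. A count of KT points includes these choices. For every $K\ge2$ it shows that the RS capacity cannot be attained, which is the sense in which we have proved RSB. For large $K$ it gives the capacity itself, as the loading at which the entropy (14) of the KT points vanishes.

We have not computed the size of the gap in (i), and the underestimation by the cavity formula is proved only for large $K$. The proofs use Gaussian inputs instead of the $\pm1$ inputs of [1], although the estimates (2) are the same for both. Overlapping receptive fields are not covered.

## Appendix

Here we prove (20). The sign $\lesssim$ allows factors polynomial in $N$, which may depend on $K$.

Consider two families $S,S'$, and let $\theta_i$ be the angle between $J_i$ and $J_i'$. Two standard normal variables with correlation $\cos\theta$ are both below $\kappa$ with probability

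$$\Phi_0-\frac1{2\pi}\int_0^\theta e^{-\kappa^2/(1+\cos u)}\,du\le\Phi_0e^{-c_0\theta}, \tag{21}$$

for some $c_0>0$. Put $\Theta=\sum_i\theta_i$ and $R=e^{-c_0\Theta}$.

We condition on the $\xi_i^\mu$ with $\mu\in S_i\cup S_i'$. The on/off conditions of different patterns are then independent. Up to factors $1+O(1/N)$, their probabilities are at most

- $\omega/\Phi_0$ for a pattern in only one of the families,
- $(\omega/\Phi_0)\min(1,CR)$ for a pattern in $S_i\cap S_i'$,
- $(\omega/\Phi_0)\,CR$ for a *crossed* pattern, which lies in $S_i\cap S_j'$ with $i\ne j$,
- $1-2\omega+\omega R$ for each of the others, of which there are at least $p-2n$.

For two sets in one subnet with $|S_i'\setminus S_i|=m$, define the measure

$$\nu_m(\cdot)=\binom Nm\frac{(aKN/\Phi_0)^m}{m!}\,\frac{P(\mathcal A_i\cap\mathcal A_i'\cap\,\cdot\,)}{P(\mathcal A_i)}.$$

Each new member of $S_i'$ is either one of at most $p$ unused patterns, or one of at most $n$ patterns of $S$, which is then crossed. The two cases have total weight $p\omega/\Phi_0+nCR$. Since the subnets are independent, division by (19) gives

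$$\frac{\mathbb EZ^2}{\mathbb EZ}\le e^{Ca\omega n}\sum_{m_1,\dots,m_K}\int e^{-an(1-R)}\prod_i\min(1,CR)^{N-m_i}\Big(1+\frac{CR}a\Big)^{m_i}d\nu_{m_i}. \tag{22}$$

**Two hyperplanes in one subnet.** We drop the index $i$. For $m\le1$ the mass of $\nu_m$ is $\lesssim1$. For $m\ge2$ put $k=N-m$, and apply the Kac-Rice formula to the $2N$ equations for $(J,t,J',t')$.

Write $J'=J\cos\theta+f\sin\theta$ with a unit vector $f\perp J$. Let $e^\mu=f\cdot\xi^\mu$, and let $w^\mu\in\mathbb R^{N-2}$ be the part of $\xi^\mu$ orthogonal to $J$ and $J'$. Conditionally on the equations, the shared patterns have

$$e^\mu=\tau:=(t'-t\cos\theta)/\sin\theta.$$

The vector $v=(e^\mu)_{\mu\in S\setminus S'}$, its analogue $v'$ for $S'$, and all the $w^\mu$ are independent standard Gaussians. The density of the equations is $\varphi(t)^m\varphi(t')^m[\varphi(t)\varphi(\tau)/\sin\theta]^k$.

Let $W$ have the rows $w^\mu$, $\mu\in S$. The Jacobian for $S$ is

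$$|\det(\mathbf 1,e,W)|\le\sqrt N\,|e|\det(W^TW)^{1/2},$$

and $\mathbb E\det W^TW=N!/2$. The same holds for $S'$. Powers of $\sqrt k|\tau|$ and $\sqrt k|\tau'|$ are absorbed by $e^{-k\tau^2/2}$, because $t^2+\tau^2=t'^2+\tau'^2$.

Positivity of $x$ requires the two-dimensional kernel of $W^T$ to meet the positive orthant. A plane meets at most $2N$ open orthants. Both positivity conditions can therefore hold for at most $(2N)^2$ of the $2^{N+m}$ sign changes $w^\mu\to\pm w^\mu$, which leave the bounds on the Jacobians invariant.

Collecting the factors, we find for all $\psi,\chi\ge0$

$$\int\psi(\theta)\chi(v)\,d\nu_m\lesssim\binom Nm\frac{(\lambda aKN)^m}{m!}\,\frac{\|\chi\|}{\sigma(V)}\iint_{V\times V}\frac{\psi(\theta)}{\sin^k\theta}\,d\sigma\,d\sigma, \tag{23}$$

where $\|\chi\|$ is the Gaussian $L^2$ norm. The same bound holds with $v'$. If we drop the condition $J'\in V$, it becomes

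$$\int\psi(\theta)\chi(v)\,d\nu_m\lesssim\binom Nm\frac{(\lambda aKN)^m}{m!}\,\|\chi\|\int_0^\pi\psi(\theta)\sin^{m-2}\theta\,d\theta. \tag{24}$$

We now split (22) into three ranges.

**Distant pairs, $\Theta\ge\sqrt K$.** We replace $R$ by its upper bound $R_0=e^{-c_0\sqrt K}$, and (22) factorizes. Using $N^m/m!\le e^N$, with (23) for $\sin\theta\ge\sqrt{R_0}$ and (24) otherwise, we get

$$\sum_m(CR_0)^{N-m}\int d\nu_m\lesssim(e\lambda aK)^N\Big[\sigma(V)(1+C\sqrt{R_0})^N+(C\sqrt{R_0})^N\Big]+1.$$

For large $K$ the first term dominates. By (19), this range contributes at most $\mathbb EZ\cdot\exp(ne^{-c\sqrt K})$ to (22).

**Intermediate pairs, $a^{-2/3}\le\Theta\le\sqrt K$.** By (24), the density of $\theta$ under $\sum_{m\ge2}\nu_m$ is $\lesssim e^N(1+\lambda aK\theta)^N$. By concavity of the logarithm, the contribution is

$$\lesssim\sup_\Theta\,\exp\Big(n\big[C+\ln(1+\lambda a\Theta)-a(1-e^{-c_0\Theta})\big]\Big).$$

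For $\Theta\le2/c_0$ the positive terms are $O(\ln a)$, while the subtracted one is at least $ca^{1/3}$. For larger $\Theta$ they are at most $(\frac12+o_K(1))a$, against $(1-e^{-2})a$. This range is therefore negligible.

**Close pairs, $\Theta\le a^{-2/3}$.** Here we use that a convex problem has only one KT point, so that a second one must pass patterns to other subnets. Let $A_i$ count the $\mu\in S_i$ for which subnet $i$ is off under $J'$, together with the $\mu\in S_i'$ for which it is off under $J$.

Unless such a pattern is crossed, some other subnet must switch from off to on. By the left side of (21), this multiplies our bound for the pattern by $C(\Theta+K/N)\le\beta:=a^{-1/2}$. A crossed pattern is counted at most twice, so we compensate by multiplying its weight by $\beta^{-2}=a$. Since $1-R\ge c_0\Theta/2$, the contribution to (22) is at most

$$e^{Ca\omega n}\prod_i\sum_mC^m\int\beta^{A_i}e^{-c_0aKN\theta_i/2}\,d\nu_m. \tag{25}$$

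Without the factor $\beta^{A_i}$, integration of (24) bounds the $m$-th term by $\binom NmC^m$, up to a polynomial factor. Fix a small $\gamma>0$. We keep this bound for $m<\gamma N$ and improve it for $m\ge\gamma N$.

By symmetry assume $t\le t'$, so that $\tau\ge0$. For $\mu\in S$ we have $J'\cdot\xi^\mu-t'=(e^\mu-\tau)\sin\theta$. Hence $v$ has at most $A$ negative entries. From $f\perp J$ we get $\sum_{\mu\in S}x^\mu e^\mu=0$, and thus $\sum_{\mu\in S\setminus S'}x^\mu v^\mu\le0$.

Let $\rho$ be small, and suppose $A\le\rho^{24}N$ and $|v|\le\sqrt N/\rho$. By Hölder's inequality and (18),

$$\sum_{v^\mu>0}x^\mu v^\mu\le\sum_{v^\mu<0}x^\mu|v^\mu|\le A^{1/4}(4N)^{1/4}|v|\le\sqrt2\,\rho^5N.$$

Also by (18), at most $2\rho N$ of the $x^\mu$ are below $\rho^2$. Consequently at most $3\rho N$ entries of $v$ exceed $\rho$ in modulus.

Let $\mathcal B$ be the set of $v$ which have this last property or satisfy $|v|>\sqrt N/\rho$. For $m\ge\gamma N$ its Gaussian measure is at most

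$$2^N\rho^{(\gamma-3\rho)N}+2^{N/2}e^{-N/4\rho^2}.$$

We have shown that $\beta^A\le\chi(v)+\chi(v')$, with $\chi=\beta^{\rho^{24}N}+1_{\mathcal B}$. Given any $L$, we obtain $\|\chi\|\le e^{-LN}$ by choosing first $\rho$ small and then $K$ large. By (24), each factor of the product in (25) is then

$$\lesssim\sum_{m<\gamma N}\binom NmC^m+(1+C)^Ne^{-LN}.$$

Since $\gamma$ and $L$ are arbitrary, (25) is at most $e^{o_K(1)n}$. The three ranges together give (20).
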